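\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Local equidistribution of zeros of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd{\H o}s--Tur{\'a}n theorem cannot detect the equidistribution of zeros of a polynomial of degree $q$ on arcs shorter than $q^{-1/2}$. We prove a local version, valid on all scales, for polynomials taking the values $0$, $\pm 1$ at the $q$-th roots of unity. We also show that the zeros of every Fekete polynomial are equidistributed near every arc of length $q^{-3/4+\epsilon}$, and near every arc of length $q^{-1+\epsilon}$ when the conductor $q$ has only small prime factors.
\end{abstract}

\maketitle

\section{Introduction.}

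Consider a polynomial of degree about $q$ with coefficients $\pm 1$. By the theorem of Erd{\H o}s and Tur{\'a}n \cite{ET}, the number of its zeros with argument in an arc $I$ is $q|I|/(2\pi)+O(\sqrt{q\log q})$, where $|I|$ is the length of the arc. This says nothing once $|I|\le q^{-1/2}$, although the mean spacing between the zeros is only $2\pi/q$. Random polynomials are understood down to the mean spacing (see \cite{TV}). Our aim is to reach the shorter scales for explicit polynomials, and on \emph{every} arc.

The main example is the Fekete polynomial
$$
F_\chi(z)=\sum_{n=1}^{q-1}\chi(n)z^n,
$$
where $\chi$ is a real primitive character of conductor $q\ge 3$. Write $e(x)=e^{2\pi i x}$. Then $F_\chi(e(k/q))=\tau\chi(k)$, where the Gauss sum $\tau$ has size $\sqrt q$. Thus $F_\chi/\tau$ takes integer values at the $q$-th roots of unity, and this is the property that we shall exploit.

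More generally, let $q\ge 2$, and let $a$ be a nonzero $q$-periodic sequence with values in $\{0,\pm1\}$. Put
\begin{equation}\label{deff}
f(z)=\sum_{n=0}^{q}c_nz^n,\qquad c_n=\frac1q\sum_{k=0}^{q-1}a(k)e(-nk/q),
\end{equation}
except that the two end coefficients $c_0$ and $c_q$ are to be halved. Then $f(e(k/q))=a(k)$ for every integer $k$, and the choice $a=\chi$ gives $f=F_\chi/\tau$. Given an arc $I$, let $N^*(I;f)$ count, with multiplicity, the zeros $\rho e^{i\theta}$ of $f$ with
$$
e^{i\theta}\in I\qquad\text{and}\qquad |\log\rho|\le |I|.
$$
We would like to show that $N^*(I;f)$ is close to $q|I|/(2\pi)$.

Some hypothesis is needed. If $q$ is even and $a(k)=(-1)^k$, then $f(z)=z^{q/2}$ has no zeros near the unit circle. Here $a$ is a pure oscillation, which suggests that we measure how closely $a$ can imitate one over a short stretch. Define
$$
E(H)=\max_{J}\ \max_{\xi\in{\mathbb R}}\Big|\sum_{k\in J}a(k)e(k\xi)\Big|,
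$$
where $J$ runs over intervals of at most $\lceil H\rceil$ integers. Our first result says that this is the only obstruction.

\begin{theorem}\label{thm1}
Suppose that $a$ never vanishes at two consecutive integers. Then for every arc $I$ with $0<|I|\le 1/10$,
$$
\Big|N^*(I;f)-\frac{q|I|}{2\pi}\Big|\ll E(q|I|)(\log q)^2,
$$
with an absolute implied constant.
\end{theorem}

The example $z^{q/2}$ shows that this is sharp apart from the logarithms. At the other extreme, let $q$ be a power of $2$, and let $a$ repeat the first $q$ terms of the Rudin--Shapiro sequence. Splitting $J$ into dyadic blocks gives $E(H)\ll\sqrt H$ for $1\le H\le q$ (see \cite{Rudin}). The zeros of $f$ are therefore equidistributed near every arc as short as $(\log q)^5/q$.

For characters, the method behind Theorem \ref{thm1} gives the following.

\begin{theorem}\label{thm2}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\chi$ is a real primitive character of conductor $q$, and $q^{-3/4+\epsilon}\le|I|\le1/10$, then
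$$
N^*(I;F_\chi)=\frac{q|I|}{2\pi}\big(1+O_\epsilon(q^{-\delta})\big).
$$
If all prime factors of $q$ are at most $q^{\delta}$, then this holds for $q^{-1+\epsilon}\le|I|\le1/10$.
\end{theorem}

When the conductor is prime, a further argument gives an explicit error term.

\begin{theorem}\label{thm3}
Let $\chi$ be the Legendre symbol modulo an odd prime $p$, and let $\epsilon>0$. If $p^{-3/4+\epsilon}\le|I|\le1/10$, then
$$
N^*(I;F_\chi)=\frac{p|I|}{2\pi}+O_\epsilon\big(p^{1/8+\epsilon}\sqrt{p|I|}\big).
$$
\end{theorem}

The exponent $-1$ in Theorem \ref{thm2} cannot be lowered. We expect it to be correct for all conductors, but we do not prove this. An arc of length $q^{-3/4}$ contains about $q^{1/4}$ of the $q$-th roots of unity, and so our range ends where Burgess's estimate for character sums ends.

Much of the work on the Erd{\H o}s--Tur{\'a}n inequality concerns its constant. Soundararajan \cite{Sound} gave a short proof with the constant $8/\pi$, and sharp forms are due to Shu and Wang \cite{SW} and to Carneiro and Milinovich \cite{CM}. The scale $q^{-1/2}$ is unavoidable for arguments that use only the size of the coefficients, since a polynomial of degree $q$ with bounded coefficients and constant term $1$ can have a zero of multiplicity $\gg\sqrt q$ \cite{BEK}. For prime conductors, Conrey, Granville, Poonen, and Soundararajan \cite{CGPS} showed that a proportion $0.500\ldots$ of the zeros of $F_\chi$ lie on the unit circle. Klurman, Lamzouri, and Munsch \cite{KLM} broke the square root bound for the number of \emph{real} zeros, for a large family of conductors.

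Our proofs draw on several older ideas. The reduction of zero counts to lower bounds for a polynomial at well chosen points goes back to Littlewood and Offord; see \cite{TV} and \cite{KLM} for modern versions. Our central step is a finite analogue of Szeg{\H o}'s theorem \cite{Szego}, in the form that a finite valued sequence with a gap in its spectrum is periodic (see \cite{BSW}). We prove it by P{\'o}lya's method of Hankel determinants \cite{Polya}. Finally, Dobrowolski's bound \cite{Dob} towards Lehmer's problem supplies the link with character sums.

\section{Counting zeros in the absence of holes.}

Throughout, $f$ is as in \eqref{deff}. Parseval's formula and the Cauchy--Schwarz inequality give $\sum|c_n|\le\sqrt q$. Also $c_{q-n}=\overline{c_n}$, since $a$ is real. Therefore
\begin{equation}\label{basic}
|f(z)|\le\sqrt q\,\max(1,|z|)^q\qquad\text{and}\qquad |f(z)|=|z|^q|f(1/\overline z)|.
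\end{equation}
Let us say that $f$ has a \emph{hole of depth $R$ at scale $s>0$} if, for some $\theta_0$,
$$
|f(e^{-s+i\theta})|\le e^{-R}\qquad\text{whenever}\qquad|\theta-\theta_0|\le8s.
$$
The zeros can be irregularly distributed only if there is a deep hole.

\begin{proposition}\label{count}
Let $I$ be an arc of length $h\le1/10$, and let $\log q\le R\le qh$. If $f$ has no hole of depth $R$ at any scale in $[R/q,3h]$, then
$$
N^*(I;f)=\frac{qh}{2\pi}+O(R\log q).
$$
\end{proposition}

\begin{proof}
Put $s_0=R/q$ and $u(s,\theta)=\log|f(e^{-s+i\theta})|$. For $s_0\le t\le3h$ and any $\theta_0$, consider the box
$$
{\mathcal B}=\{(s,\theta):\ s\ge0,\ \ t\le s+s_0\le2t,\ \ |\theta-\theta_0|\le4t\}.
$$
We claim that
\begin{equation}\label{box}
\iint_{\mathcal B}|u|\,ds\,d\theta\ll Rt^2.
\end{equation}
By \eqref{basic}, the function $U=3R-u$ is nonnegative and superharmonic in the half-plane $s>-2s_0$. As there is no hole at scale $t$, we have $U\le4R$ at some point $(t,\theta_1)$ with $|\theta_1-\theta_0|\le8t$. In the hyperbolic metric of this half-plane, ${\mathcal B}$ lies in a disk of bounded radius centered at that point, and hyperbolic area on this disk is comparable to $t^{-2}ds\,d\theta$. The hyperbolic mean of $U$ over the disk is at most its value at the center, and \eqref{box} follows.

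Next, the function $v=u-q\max(-s,0)$ is even in $s$, by \eqref{basic}. Its Laplacian is $2\pi$ times the counting measure of the zeros, minus $q\,d\theta$ on the line $s=0$. So if $\phi$ is smooth, compactly supported, and even in $s$, then
\begin{equation}\label{green}
\sum_{\text{zeros}}\phi-\frac q{2\pi}\int\phi(0,\theta)\,d\theta=\frac1\pi\iint_{s\ge0}u\,\Delta\phi\,ds\,d\theta.
\end{equation}

Write $I=\{e^{i\theta}:\alpha\le\theta\le\beta\}$. Fix a smooth nondecreasing function $\Phi$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[1,\infty)$. Fix also smooth even functions $\psi^{\pm}$ with values in $[0,1]$, such that $\psi^+$ equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$, while $\psi^-$ equals $1$ on $[-1/2,1/2]$ and vanishes off $[-1,1]$. With $w=\sqrt{s^2+s_0^2}$, set
$$
\phi^{\pm}(s,\theta)=\psi^{\pm}\Big(\frac sh\Big)\Big(\Phi\Big(\frac{\theta-\alpha}{w}\pm1\Big)-\Phi\Big(\frac{\theta-\beta}{w}\mp1\Big)\Big).
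$$
Then $\phi^+$ majorizes and $\phi^-$ minorizes the indicator function of the rectangle $|s|\le h$, $\alpha\le\theta\le\beta$. Their supports have width less than $2\pi$ in $\theta$, and $\int\phi^\pm(0,\theta)d\theta=h\pm2s_0$.

We have $\Delta\phi^\pm\ll w^{-2}$ everywhere. For $|s|\le h/2$ this Laplacian vanishes unless $\theta$ is within $2w$ of $\alpha$ or $\beta$, and the rest of its support lies in a square of side $O(h)$ on which $w\asymp h$. Hence the part of the support with $s\ge0$ is covered by $O(\log q)$ boxes ${\mathcal B}$, with $t$ of the form $2^js_0$, on each of which $\Delta\phi^\pm\ll t^{-2}$. By \eqref{box}, the right side of \eqref{green} is $O(R\log q)$ for both functions. Since $qs_0=R$, the proposition follows.
\end{proof}

\section{Holes, recurrences, and the proof of Theorem \ref{thm1}.}

For a Laurent polynomial $Q(z)=\sum Q_jz^j$ and a sequence $b$, write
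$$
(Q\circ b)(k)=\sum_jQ_jb(k+j).
$$
We say that a polynomial $Q$ \emph{annihilates $b$ on an interval $J$} if $(Q\circ b)(k)=0$ whenever $k$ and $k+\deg Q$ both lie in $J$. Every multiple of $Q$ then does the same.

A hole means that, on some interval, the sequence $a$ has almost no component in a certain band of frequencies. Because $a$ is integer valued, this approximate statement can be turned into an exact one.

\begin{proposition}\label{rec}
There is an absolute constant $C$ with the following property. Suppose that $f$ has a hole of depth $R>0$ at scale $s\le1$. Put $H=qs$, and assume that $R\le H$ and $R^2\ge CH\log q$. Then $a$ is annihilated, on an interval containing between $H/2$ and $H$ integers, by a nonzero rational polynomial of degree
$$
\ll(H/R)^2\log q.
$$
\end{proposition}

\begin{proof}
The hypotheses give $R\ge C\log q$, so that $R$, $H$, and $q$ are all large when $C$ is large.

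We first remove the low frequencies from $a$. Put $\sigma=\sqrt R/s$. For real $\nu$, completing the square shows that
$$
e^{-(n-\nu)^2/(2\sigma^2)}=e^{\nu s+R/2}\,e^{-ns}\frac{\sigma}{\sqrt{2\pi}}\int_{-\infty}^{\infty}e^{-\sigma^2y^2/2}e^{i(n-\nu-\sigma^2s)y}\,dy.
$$
Multiply by $c_ne^{in\theta}$ and sum over $n$. If $|\theta-\theta_0|\le4s$, then we may use the hole for $|y|\le4s$, and \eqref{basic} for $|y|>4s$. This gives
\begin{equation}\label{window}
\Big|\sum_nc_ne^{-(n-\nu)^2/(2\sigma^2)}e^{in\theta}\Big|\le e^{\nu s+R/2}\big(e^{-R}+2\sqrt q\,e^{-8R}\big)\ll e^{\nu s-R/2}.
\end{equation}
Now put $T=R/(4s)$ and
$$
W(n)=\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^Te^{-(n-\nu)^2/(2\sigma^2)}\,d\nu.
$$
Thus $0\le W(n)\le1$ always, and $1-W(n)\le e^{-R/128}$ for $n\le T/2$. There is an interval $J$ of $\lfloor H\rfloor$ integers $k$ satisfying $|2\pi k/q-\theta_0|\le4s$. Integrating \eqref{window} over $\nu\le T$, we obtain
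\begin{equation}\label{gap}
a(k)=\sum_{n=0}^qc_n(1-W(n))e(nk/q)+O(e^{-R/4})\qquad\text{for }k\in J.
\end{equation}

Put $g=T/(4q)=R/(16H)\le1/16$. The frequencies $n/q$ in the interval $(0,2g)$ are essentially absent from \eqref{gap}, and so we look for monic polynomials that are small at the remaining frequencies. Let $\gamma=\cos\pi g$, and let $T_j$ denote the Chebyshev polynomial of degree $j$. Put $P_0=1$, and for $j\ge1$ define a monic polynomial $P_j$ of degree $j$ by
$$
P_j(e(g+\eta))=2\gamma^je(jg+j\eta/2)\,T_j\Big(\frac{\cos\pi\eta}{\gamma}\Big).
$$
For $\xi\in[2g,1]$ we have $|P_j(e(\xi))|\le2\gamma^j\le2e^{-4g^2j}$. On the whole circle,
$$
|P_j|\le(1+\sin\pi g)^j+(1-\sin\pi g)^j\le2e^{\pi gj}.
$$

Take $\ell=\lceil g^{-2}\log q\rceil+1$. Then $\ell\ll(H/R)^2\log q\le H/C$, and $g\ell\ll R/C$. If $j<\ell$, and $k$ and $k+j$ lie in $J$, then \eqref{gap} yields
$$
|(P_j\circ a)(k)|\ll\sqrt q\,e^{-4g^2j}+q\,e^{\pi gj-R/128}.
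$$
When $C$ is large enough, it follows that $|(P_j\circ a)(k)|\le q\,e^{-4g^2j}$.

Consider the matrix $(a(k+j))$, with columns indexed by $0\le j<\ell$, and rows indexed by the $k\in J$ with $k+\ell-1\in J$. Since the $P_j$ are monic, replacing $a(k+j)$ by $(P_j\circ a)(k)$ changes none of its $\ell\times\ell$ minors. By Hadamard's inequality, each of these minors has size at most
$$
\prod_{j=0}^{\ell-1}\big(\sqrt\ell\,q\,e^{-4g^2j}\big)=\big(\sqrt\ell\,q\,e^{-2g^2(\ell-1)}\big)^\ell\le q^{-\ell/2}<1.
$$
The minors are integers, so they all vanish. A rational dependence between the columns gives a polynomial of degree less than $\ell$, which annihilates $a$ on $J$ with at most its last $\ell$ points removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $h=|I|$, $E=E(qh)\ge1$, and $R=C_1E\log q$, where $C_1$ is a large constant.

Suppose first that $R>qh$. There is a $q$-th root of unity within $O(1/q)$ of $I$ at which $|f|=1$. Jensen's formula on a disk of radius $O(h+1/q)$ about this point, together with \eqref{basic}, gives $N^*(I;f)\ll qh+\log q\ll R$. This is acceptable.

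Now suppose that $R\le qh$. By Proposition \ref{count}, it is enough to exclude a hole of depth $R$ at a scale $s\in[R/q,3h]$. Assume that there is one, and put $H=qs$. Parseval's formula gives $E^2\gg qh\gg H$, so Proposition \ref{rec} applies. Let $J$ be the interval that it produces, let $k_0$ be the first point of $J$, and consider the Hankel matrix
$$
A=\big(a(k_0+i+j)\big)_{0\le i,j<\lfloor H/4\rfloor}.
$$
Its rank is $\ll(H/R)^2\log q$, and the sum of the squares of its entries is $\gg H^2$. Further, with $S(\xi)=\sum_{k\in J}a(k)e(k\xi)$, we have
$$
\sum_{i,j}A_{ij}x_iy_j=\int_0^1S(\xi)e(-k_0\xi)\sum_ix_ie(-i\xi)\sum_jy_je(-j\xi)\,d\xi,
$$
so the operator norm of $A$ is at most $\max|S|\le3E$. The sum of the squares of the entries is at most the rank times the square of the operator norm. Hence $R^2\ll E^2\log q$, which is false when $C_1$ is large.
\end{proof}

\section{Recurrences and roots of unity.}

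For characters we shall use more than the length of the recurrence. A bounded integer sequence can follow a recurrence for a long time only if the characteristic roots have very small Mahler measure, and such numbers must be roots of unity.

For a nonzero polynomial $G$, let $M(G)=\exp\int_0^1\log|G(e(\xi))|d\xi$ be its Mahler measure. Dobrowolski's theorem \cite{Dob} implies that if $G\in{\mathbb Z}[z]$ is primitive and irreducible of positive degree, and is neither $\pm z$ nor $\pm$ a cyclotomic polynomial, then
\begin{equation}\label{dob}
\log M(G)\gg(\log(2\deg G))^{-3}.
\end{equation}

\begin{lemma}\label{cyc}
Let $\ell\ge1$, and suppose that a nonzero rational polynomial of degree at most $\ell$ annihilates $a$ on an interval of $H$ integers. If $H\ge C\ell(\log2\ell)^4$ for a suitable absolute constant $C$, then $a$ is annihilated on a subinterval of at least $H/2$ integers by a nonempty product
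$$
D(z)=\prod_i(z^{m_i}-1)\qquad\text{with}\qquad\deg D\ll\ell\log2\ell.
$$
\end{lemma}

\begin{proof}
After discarding at most $\ell$ points, we may assume that the polynomial has nonzero constant term. Label the remaining points $1,\ldots,H'$. If $a$ vanishes on them, take $D=z-1$. Otherwise, use the recurrence to extend these values in both directions to a rational sequence $b$ on ${\mathbb Z}$. Let $Q$ be the monic rational polynomial of least degree that annihilates $b$ on ${\mathbb Z}$. Its degree $r$ satisfies $1\le r\le\ell$, and $Q(0)\ne0$.

The matrices $A_k=(b(k+i+j))_{0\le i,j<r}$ are nonsingular. Indeed, a vector in the kernel gives a polynomial $Q_1$ of degree less than $r$ such that $Q_1\circ b$ vanishes at $r$ consecutive integers, and hence everywhere. Moreover $A_{k+1}=A_kX$, where $X$ is the companion matrix of $Q$.

Take $n=\lfloor H'/2\rfloor$, so that $A_1$ and $A_{1+n}$ have entries in $\{0,\pm1\}$. Then
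$$
V(z)=\det(zA_1-A_{1+n})=\det(A_1)\prod_{Q(\alpha)=0}(z-\alpha^n)
$$
has integer coefficients, and Hadamard's inequality gives $M(V)\le(2\sqrt r)^r$.

Let $G\in{\mathbb Z}[z]$ be a primitive irreducible factor of $Q$, and define $G_n$ by $G_n(z^n)=\prod_{\omega^n=1}G(\omega z)$. Then $G_n$ is a primitive integer polynomial dividing $V$, and $M(G_n)=M(G)^n$. Therefore
$$
\log M(G)\le\frac{\log M(V)}{n}\ll\frac{\ell\log2\ell}{H}.
$$
For large $C$, this and \eqref{dob} force $G$ to be cyclotomic, up to sign. So $Q$ is a product of cyclotomic polynomials, of orders $m_i$ say, and it divides $\prod_i(z^{m_i}-1)$. The bound for the degree follows from $m\ll\varphi(m)\log(2\varphi(m))$.
\end{proof}

A sequence annihilated by such a product must be biased along some progression with a small common difference.

\begin{lemma}\label{bias}
Suppose that $D(z)=\prod_i(z^{m_i}-1)$ has degree $d\ge1$, and annihilates $a$ on an interval $J$ of $H\ge8d$ integers. Suppose that $a$ is nonzero at $\rho H$ or more of the middle $\lfloor H/2\rfloor$ points of $J$. Put $L=\lfloor H/(8d)\rfloor$. Then there are integers $x$ and $1\le m\le d$ with
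$$
\Big|\frac1L\sum_{j=0}^{L-1}a(x+mj)\Big|\ge\frac{\sqrt\rho}{d}.
$$
\end{lemma}

\begin{proof}
Let $\beta$ be the maximum of the left side, and let $J'$ be the set of middle points. Put
$$
K_i(z)=\frac1{L^2}\sum_{0\le j,j'<L}z^{m_i(j-j')}.
$$
Then $0\le K_i\le1$ on the unit circle, $|K_i\circ a|\le\beta$ everywhere, and $z^{m_i}-1$ divides $1-K_i$. The Laurent polynomial $\Pi=\prod_i(1-K_i)$ is a multiple of $D$ with exponents between $-H/8$ and $H/8$. Hence $\Pi\circ a$ vanishes on $J'$.

With $\Pi_i=\prod_{i'<i}(1-K_{i'})$, we have $1=\Pi+\sum_i\Pi_iK_i$. Therefore
$$
a=\sum_i\Pi_i\circ(K_i\circ a)\qquad\text{on }J'.
$$
The $i$-th term depends only on the values of $K_i\circ a$ on $J$. Since $|\Pi_i|\le1$ on the unit circle, Parseval's formula bounds its $\ell^2$ norm on $J'$ by $\beta\sqrt H$. There are at most $d$ terms, and so $\sqrt{\rho H}\le d\beta\sqrt H$.
\end{proof}

\section{Proof of Theorem \ref{thm2}.}

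We need two estimates for character sums, both of which may be found in Chapter 12 of \cite{IK}. For every $\epsilon>0$ there is $\eta>0$ such that, if $\psi$ is a primitive character with squarefree conductor $r>1$, then
\begin{equation}\label{chars}
\Big|\sum_{y<n\le y+Y}\psi(n)\Big|\ll_\epsilon Yr^{-\eta}
\end{equation}
uniformly in $y$, in either of the following cases:
\begin{enumerate}
\item[(i)] $Y\ge r^{1/4+\epsilon/2}$ (Burgess \cite{Burgess});
\item[(ii)] $Y\ge r^{\epsilon/2}$, and all prime factors of $r$ are at most $r^\eta$ (Graham and Ringrose \cite{GR}).
\end{enumerate}

We may assume that $\epsilon<1$ and that $q$ is large. Take $\delta=\min(\epsilon/32,\eta/20)$. Put $\kappa=1/4$ for the first assertion of the theorem and $\kappa=0$ for the second, so that $q|I|\ge q^{\kappa+\epsilon}$ in both cases. Let $a=\chi$ and $R=q^{1-2\delta}|I|$. By Proposition \ref{count}, it is enough to exclude a hole of depth $R$ at a scale $s\in[R/q,3|I|]$.

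Suppose that there is such a hole. Then $H=qs$ lies between $R$ and $3q^{2\delta}R$. By Proposition \ref{rec} and Lemma \ref{cyc}, the sequence $\chi$ is annihilated, on an interval of at least $H/4$ integers, by a product $D$ of degree $d\le q^{5\delta}$. Any $Y$ consecutive integers include $Y\varphi(q)/q+O(2^{\omega(q)})$ that are coprime to $q$, so Lemma \ref{bias} applies with $\rho\gg1/\log q$. We obtain integers $x$, $m\le q^{5\delta}$, and $L\ge q^{\kappa+\epsilon-9\delta}$ with
\begin{equation}\label{large}
\Big|\sum_{j=0}^{L-1}\chi(x+mj)\Big|\ge Lq^{-6\delta}.
\end{equation}

The odd part of $q$ is squarefree, and $16\nmid q$. Write $q=q_1r$, where $r$ is the product of the odd primes dividing $q$ but not $m$. Then $q_1\le8m\le q^{6\delta}$, and $\chi=\chi_1\psi$, where $\chi_1$ has modulus $q_1$ and $\psi$ is the Jacobi symbol modulo $r\ge\sqrt q$.

Split the sum in \eqref{large} according to $j$ modulo $q_1$. On each class $\chi_1(x+mj)$ is constant. Since $mq_1$ is coprime to $r$, the values of $\psi(x+mj)$ on the class are, up to a fixed sign, its values at consecutive integers. Each class has at least $q^{\kappa+\epsilon-16\delta}\ge r^{\kappa+\epsilon/2}$ members, and in the case $\kappa=0$ the prime factors of $r$ are at most $q^\delta\le r^\eta$. So \eqref{chars} bounds the sum in \eqref{large} by $O_\epsilon(Lq^{-\eta/2})$. This contradiction proves the theorem.

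\section{Proof of Theorem \ref{thm3}.}

For a prime conductor we can bound the length of the recurrence directly. Burgess \cite{Burgess2} showed that the Legendre symbol cannot be constant on much more than $p^{1/4}$ consecutive integers. The next result extends this from the polynomial $z-1$ to all polynomials. It may be compared with the bound $H/\sqrt p$ for recurrences modulo $2$ on initial intervals, which is recorded in \cite{Winterhof}.

\begin{proposition}\label{legendre}
Let $\epsilon>0$ and $\ell\ge1$. If a nonzero rational polynomial of degree at most $\ell$ annihilates the Legendre symbol $\chi$ modulo $p$ on an interval of $H\le p^{2/3}$ integers, then $\ell\gg_\epsilon Hp^{-1/4-\epsilon}$.
\end{proposition}

The point of Lemma \ref{cyc} here is that $D(z)$ divides $D(z^r)$ for every $r\ge1$. The recurrence therefore holds along progressions as well, and this allows us to amplify it in the manner of Burgess. We shall also use Weil's bound (Theorem 5.41 of \cite{LN}): if a monic polynomial $G$ over ${\mathbb F}_p$ is not a square and has at most $B$ distinct roots, then $|\sum_x\chi(G(x))|\le B\sqrt p$.

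\begin{proof}
We may assume that $\epsilon<1/10$, that $p$ is large, and that $\ell\le Hp^{-1/4}$. By Lemma \ref{cyc}, a product $D=\sum_jD_jz^j$ of the form given there, of degree $d\ll\ell\log p$, annihilates $\chi$ on an interval $J$ of $H_1\gg H$ integers. We may take $J$ to be free of multiples of $p$.

Put $n=\lceil\log_2p\rceil$ and $B=d+n\ll\ell\log p$. It is enough to derive a contradiction from the assumption that
$$
B\le H_1p^{-1/4-\epsilon/2}.
$$
Put $A=\frac12p^{1/4+\epsilon/2}$, so that $AB\le H_1/2$ and $AH_1<p$. Let $k$ run over the first $\lfloor H_1/2\rfloor$ points of $J$, let $r$ run over the primes in $(A/2,A]$, and let ${\mathcal X}$ be the set of the resulting residue classes $k/r$ modulo $p$.

We first bound $|{\mathcal X}|$ from below, by counting the solutions of $kr'\equiv k'r\pmod p$. If $r=r'$ then $k=k'$. For given $r\ne r'$, the integer $kr'-k'r$ ranges over an interval of length less than $p$, so that it can equal only one multiple of $p$. This determines $k$ modulo $r$, and then $k$ determines $k'$, leaving $O(H_1/A)$ solutions. The total number of solutions is thus at most a constant times the number of pairs $(k,r)$. By the Cauchy--Schwarz inequality,
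\begin{equation}\label{lower}
|{\mathcal X}|\gg\frac{AH_1}{\log p}.
\end{equation}

For an upper bound, let ${\mathcal S}$ be the set of $j$ for which $D_j$ is odd, and put $G(x)=\prod_{j\in{\mathcal S}}(x+j)$. Since $D(0)=\pm1$ and $D(1)=0$, the set ${\mathcal S}$ contains $0$ and has an even number of elements. The polynomial $D(z^r)$ annihilates both $\chi$ and the constants on $J$, and so it annihilates the integer sequence $(1-\chi)/2$ there. Reducing this relation modulo $2$, we find that
$$
\prod_{j\in{\mathcal S}}\chi(k+r(i+j))=1\qquad\text{for }0\le i<n.
$$
As $|{\mathcal S}|$ is even, this says that $\chi(G(x+i))=1$ for all $x\in{\mathcal X}$ and $0\le i<n$.

A nonempty product of distinct shifts $G(x+i)$ has at most $B$ distinct roots. It is not a square modulo $p$, because the smallest $i$ that occurs contributes a simple factor $x+i$. Weil's bound now gives
$$
2^n|{\mathcal X}|\le\sum_{x\bmod p}\ \prod_{i=0}^{n-1}\big(1+\chi(G(x+i))\big)\le p+2^nB\sqrt p.
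$$
Hence $|{\mathcal X}|\le1+B\sqrt p\le2H_1p^{1/4-\epsilon/2}$, which contradicts \eqref{lower}.
\end{proof}

To deduce Theorem \ref{thm3}, let $p$ be large, and take $R=p^{1/8+\epsilon/2}\sqrt{p|I|}$, which is at most $p|I|$. Suppose that $f=F_\chi/\tau$ has a hole of depth $R$ at a scale $s\in[R/p,3|I|]$. With $H=ps$, we then have
\begin{equation}\label{Rbig}
R^2\gg Hp^{1/4+\epsilon}.
\end{equation}

Since $f(0)=0$ and $|c_1|=p^{-1/2}$, Jensen's formula shows that the mean of $\log|f|$ on the circle $|z|=e^{-s}$ is at least $-\frac12\log p-s$. By \eqref{basic} and the hole, this mean is at most $\frac12\log p-sR$. Therefore $HR\ll p\log p$, and together with \eqref{Rbig} this gives $H\le p^{2/3}$. Propositions \ref{rec} and \ref{legendre} now show that
$$
(H/R)^2\log p\gg_\epsilon Hp^{-1/4-\epsilon/2},
$$
contrary to \eqref{Rbig}. So there is no such hole, and Theorem \ref{thm3} follows from Proposition \ref{count}.

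\smallskip

Let us review where each ingredient was used. Proposition \ref{count} is pure potential theory, and shows that irregularly placed zeros create a hole. Integrality enters in Proposition \ref{rec}, where a hole produces a determinant smaller than $1$, and hence an exact recurrence. These two steps already prove Theorem \ref{thm1}. Dobrowolski's theorem then identifies the characteristic roots of the recurrence as roots of unity. Only in the last two sections does multiplicativity play any part, and it is only there that the exponent $3/4$ appears.

\begin{thebibliography}{99}

\bibitem{BSW} A. Borichev, M. Sodin, and B. Weiss, Spectra of stationary processes on ${\mathbb Z}$, arXiv:1701.03407.

\bibitem{BEK} P. Borwein, T. Erd{\'e}lyi, and G. K{\'o}s, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} {\bf 79} (1999), 22--46.

\bibitem{Burgess} D. A. Burgess, On character sums and $L$-series, II, \emph{Proc. London Math. Soc.} {\bf 13} (1963), 524--536.

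\bibitem{Burgess2} D. A. Burgess, A note on the distribution of residues and non-residues, \emph{J. London Math. Soc.} {\bf 38} (1963), 253--256.

\bibitem{CM} E. Carneiro and M. B. Milinovich, The sharper Erd{\H o}s--Tur{\'a}n inequality, arXiv:2612.39733.

\bibitem{CGPS} J. B. Conrey, A. Granville, B. Poonen, and K. Soundararajan, Zeros of Fekete polynomials, \emph{Ann. Inst. Fourier} {\bf 50} (2000), 865--889.

\bibitem{Dob} E. Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial, \emph{Acta Arith.} {\bf 34} (1979), 391--401.

\bibitem{ET} P. Erd{\H o}s and P. Tur{\'a}n, On the distribution of roots of polynomials, \emph{Ann. of Math.} {\bf 51} (1950), 105--119.

\bibitem{GR} S. W. Graham and C. J. Ringrose, Lower bounds for least quadratic nonresidues, in \emph{Analytic Number Theory}, Progr. Math. {\bf 85}, Birkh{\"a}user, 1990, 269--309.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

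\bibitem{KLM} O. Klurman, Y. Lamzouri, and M. Munsch, Sign changes of short character sums and real zeros of Fekete polynomials, arXiv:2403.02195.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Polya} G. P{\'o}lya, {\"U}ber gewisse notwendige Determinantenkriterien f{\"u}r die Fortsetzbarkeit einer Potenzreihe, \emph{Math. Ann.} {\bf 99} (1928), 687--706.

\bibitem{Rudin} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} {\bf 10} (1959), 855--859.

\bibitem{SW} R. Shu and J. Wang, The sharp Erd{\H o}s--Tur{\'a}n inequality, arXiv:2109.11006.

\bibitem{Sound} K. Soundararajan, Equidistribution of zeros of polynomials, \emph{Amer. Math. Monthly} {\bf 126} (2019), 226--236.

\bibitem{Szego} G. Szeg{\H o}, {\"U}ber Potenzreihen mit endlich vielen verschiedenen Koeffizienten, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1922), 88--91.

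\bibitem{TV} T. Tao and V. Vu, Local universality of zeroes of random polynomials, \emph{Int. Math. Res. Not.} (2015), 5053--5139.

\bibitem{Winterhof} A. Winterhof, Pseudorandom binary sequences: quality measures and number-theoretic constructions, arXiv:2305.11486.

\end{thebibliography}

\end{document}
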